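\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Amin}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Differentiability of limit shapes via opposite shears]{Differentiability of limit shapes in continuous first passage percolation via two opposite shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bakhtin--Dow theorem on differentiability of shape functions for continuous models of first and last passage percolation type. Shearing one path in two opposite directions cancels the random first variation of its action and leaves a deterministic bound on second differences of the shape function. The path need not be a minimizer. As a result, the applications to Riemannian and Poissonian models require neither existence nor measurable selection of geodesics.
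\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the proof of the theorem of Bakhtin and Dow \cite{BD24} that shape functions and limit shapes are differentiable for a large family of random variational problems in $\R^d$.

In these problems, a random environment $\omega$ assigns an action $A_\omega(\gamma)$ to each path~$\gamma$, and $\Amin_\omega(x,y)$ is the infimum of the action over paths from $x$ to $y$. On a convex cone $\Cone$ of admissible directions, the \emph{shape function} is
\begin{equation}\label{eq:shape}
\Lambda(v)=\lim_{T\to\infty}\frac1T\Amin_\omega(0,Tv).
\end{equation}
It is convex and $1$-homogeneous. The \emph{limit shape} $E_\Lambda=\{v\in\Cone:\Lambda(v)\le1\}$ describes the growth of the sets $E_\omega(T)=\{x\in\Cone:\Amin_\omega(0,x)\le T\}$. For the classical theory, see \cite{Kin73}, \cite{CD81}, and the book \cite{ADH17}.

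Stationarity and ergodicity do not exclude corners of $E_\Lambda$, see \cite{HM95}. Bakhtin and Dow found that approximate invariance under shears does exclude them. They treated directed models in \cite{BD23a}, \cite{BD23b}, and a general framework in \cite{BD24}. Bakhtin and Edidin \cite{BE26} extended the method to a Poissonian model with piecewise smooth Lagrangians. For planar lattice models, differentiability is the subject of the recent preprints \cite{OAI26} and \cite{JRS26}, whose methods are different.

Informally, the theorem that we reprove reads as follows.

\begin{theorem}[\cite{BD24}]\label{thm:informal}
Under the conditions of Section~\ref{sec:general}, the limit \eqref{eq:shape} exists and is deterministic and convex. Almost surely, the convergence is locally uniform in the interior $\Cone^\circ$ of $\Cone$, and $T^{-1}E_\omega(T)$ converges to $E_\Lambda$. The function $\Lambda$ is differentiable on $\Cone^\circ\setminus\{0\}$, and $\partial E_\Lambda\cap\Cone^\circ$ is a $C^1$ hypersurface.
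\end{theorem}

\begin{remark}
We also recover the formula for $\nabla\Lambda$. Our statements spell out four provisos that are left implicit in \cite{BD24}. They concern finiteness of $\Lambda$, boundary directions, and modes of convergence. Section~\ref{sec:provisos} shows that none of them can be omitted.
\end{remark}

We keep the starting point of \cite{BD24}. Shearing a minimizer from $0$ to $Tv$, together with the environment, gives a competitor in a nearby direction $v+u$. Its action divided by $T$ changes by at most $\ip{\xi_T}{u}+M|u|^2$, where $\xi_T$ is a random vector. In \cite{BD24}, differentiability is deduced from a study of $\xi_T$. These vectors are shown to be bounded, and each limit point is identified with each subgradient of $\Lambda$ along a hyperplane (Lemma~2.2 there). A change of coordinates then restores the radial direction (Lemma~2.1 there).

We add the inequalities for $u$ and $-u$ instead. The vector $\xi_T$ drops out, and
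\[
\Lambda(v+u)+\Lambda(v-u)-2\Lambda(v)\le C|u|^2 .
\]
The gap between $\Lambda$ and a supporting linear function is nonnegative, so this bound forces it to be quadratically small. This is differentiability, and neither lemma is needed. The device is classical in the theory of semiconcave functions \cite{CS04}. In a related setting, Tu and Zhang \cite{TZ23} use two opposite rescalings of a Mather measure to prove semiconvexity of an ergodic constant.

Our argument applies to almost minimizing paths, chosen with no regard to measurability, and it needs only a one-sided bound on their action. This shortens the treatment of both models considered in \cite{BD24}. For the Riemannian model, it also lowers the required moment exponent from $4d$ to $3d/2$.

Section~\ref{sec:general} contains the conditions, the precise statements (numbered as in \cite{BD24}), and the proof of the central differentiability theorem. The standard limit shape results are proved in Section~\ref{sec:proofs}, which completes the proof of Theorem~\ref{thm:informal}. The remaining sections are applications: the two models are described in Sections~\ref{sec:exI} and~\ref{sec:exII} and treated in Sections~\ref{sec:proofI} and~\ref{sec:proofII}.

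\section{General conditions and results}\label{sec:general}

The proof of Theorem~\ref{thm:informal} relies on three textbook results. In the first two, $\tau$ is a map preserving a probability measure $\Prb$.
\begin{itemize}
\item \emph{Kingman's theorem} \cite{Kin73}, \cite{Ste89}. If integrable random variables satisfy $X_{m+n}\le X_m+X_n\circ\tau^m$, then $X_n/n$ converges a.s.\ in $[-\infty,\infty)$.
\item \emph{Birkhoff's theorem.} For an event $G$, the set $\{n\in\N:\tau^n\omega\in G\}$ a.s.\ has a density, and the expectation of this density is $\Prb(G)$.
\item A finite convex function on an open convex set is continuous, has a subgradient at each point, and is $C^1$ on every open set where it is differentiable \cite[Theorems 10.1, 23.4, 25.5]{Roc70}.
\end{itemize}

\subsection{Setup and standard limit shape results}

Let $\SP_{x,y}$ be the set of absolutely continuous paths $\gamma:[0,t]\to\R^d$ from $x$ to $y$, with $t>0$ arbitrary. Let $(\theta^x)_{x\in\R^d}$ be a measure preserving group action on a complete probability space $(\Omega,\mathcal F,\Prb)$. We assume that it is ergodic: an event that is a.s.\ invariant under each $\theta^x$ has probability $0$ or $1$. Given actions $A_\omega(\gamma)\in\R\cup\{+\infty\}$, put
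\[
\Amin(x,y)=\Amin_\omega(x,y)=\inf\{A_\omega(\gamma):\gamma\in\SP_{x,y}\}.
\]
The following conditions come from \cite{BD24}.
\begin{itemize}
\item[(A1)] $A_\omega(\gamma\psi)\le A_\omega(\gamma)+A_\omega(\psi)$ whenever the concatenation $\gamma\psi$ is defined.
\item[(A2)] $A_{\theta^x\omega}(\gamma+x)=A_\omega(\gamma)$ for all $\omega$, $x$, $\gamma$.
\item[(A3)] $\Amin:\Omega\times\R^d\times\R^d\to\R\cup\{+\infty\}$ is measurable.
\item[(A4)] $\Cone$ is a nonempty convex cone, and for each $x\in\Cone$ there is an integrable random variable $S_x$ with $\sup_{r\in[0,1]}|\Amin(0,rx)|\le S_x$.
\item[(A5)] For each cone $K$ with $\overline K\setminus\{0\}\subset\Cone^\circ$, there is $\kappa<\infty$ such that both of the following events have positive probability:
\[
G^+=\Big\{\sup_{x\in K,\,|x|>1}\frac{|\Amin(0,x)|}{|x|}<\kappa\Big\},\quad
G^-=\Big\{\sup_{x\in K,\,|x|>1}\frac{|\Amin(-x,0)|}{|x|}<\kappa\Big\}.
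\]
\end{itemize}
In \cite{BD24}, condition (A4) also asks for minimizers; we have moved this requirement to (B2) below. If $\Cone$ contains a nonzero point $v$ of its boundary, we take ergodicity to include that of the subgroup $(\theta^{sv})_{s\in\R}$. This serves only to make $\Lambda(v)$ deterministic and plays no role in statements about $\Cone^\circ$.

\begin{theorem}\label{thm:shape}
Assume \textup{(A1)--(A4)}. There is a deterministic, convex, $1$-homogeneous function $\Lambda:\Cone\to[-\infty,\infty)$, with $\Lambda(0)=0$ if $0\in\Cone$, such that for each $v\in\Cone$, \eqref{eq:shape} holds in probability, and a.s.\ along integers. It holds a.s.\ along real $T$ if $\sup_{r\in[0,1]}\Amin(rv,v)$ has an integrable majorant. If $\Lambda$ is finite at one point of $\Cone^\circ$, then it is finite on $\Cone$.
\end{theorem}

\begin{theorem}\label{thm:uniform}
Assume \textup{(A1)--(A5)}. Then $\Lambda$ is finite on $\Cone^\circ$ and, almost surely, for all compact $Q\subset\Cone^\circ$,
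\[
\lim_{T\to\infty}\sup_{w\in Q}\Big|\frac1T\Amin(0,Tw)-\Lambda(w)\Big|=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:limit-shape}
Assume \textup{(A1)--(A5)}. Almost surely, for all compact $Q\subset\Cone^\circ$, all $\eps\in(0,1)$, and all sufficiently large $T$,
\begin{equation}\label{eq:inclusions}
((1-\eps)E_\Lambda)\cap Q\subset (T^{-1}E_\omega(T))\cap Q\subset((1+\eps)E_\Lambda)\cap Q .
\end{equation}
One may also take $Q=\R^d$ provided that
\begin{equation}\label{eq:positive}
\Cone=\R^d\quad\text{and}\quad\Lambda(v)>0\text{ for all }v\ne0 .
\end{equation}
\end{theorem}

\subsection{Differentiability}

Fix $v\in\Cone^\circ\setminus\{0\}$. The two conditions of \cite{BD24} at $v$ are as follows.
\begin{itemize}
\item[(B1)] There are a $(d-1)$-dimensional subspace $H\not\ni v$ and $\delta>0$ with the following property. For each $T>0$ and each $w$ in
\[
H(\delta)=\{v+u:\ u\in H,\ |u|<\delta\}\subset\Cone^\circ,
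\]
we are given a map $\Xi_w:\SP_{0,Tv}\to\SP_{0,Tw}$ and a measure preserving map $\Xi_w^*:\Omega\to\Omega$. Both may depend on $T$, and both are identities for $w=v$.
\item[(B2)] Almost surely, there are minimizers $\gamma^T\in\SP_{0,Tv}$ of $A_\omega$ such that
\begin{equation}\label{eq:B}
B^T(w)=A_{\Xi_w^*\omega}(\Xi_w\gamma^T)
\end{equation}
is twice differentiable on $H(\delta)$ and
\[
M_\infty=\limsup_{T\to\infty}\frac1T\sup_{w\in H(\delta)}\|\nabla_H^2B^T(w)\|<\infty .
\]
\end{itemize}
Here $\nabla_H$ is the gradient along $H$. The inclusion $H(\delta)\subset\Cone^\circ$ can always be arranged by decreasing $\delta$. By Taylor's formula, (B2) implies the next condition with $M=M_\infty+1$.
\begin{itemize}
\item[(B2$'$)] Almost surely, there are $M=M(\omega)<\infty$ and paths $\gamma^T\in\SP_{0,Tv}$ with $A_\omega(\gamma^T)\le\Amin_\omega(0,Tv)+1$ such that, for all large $T$, the function \eqref{eq:B} is differentiable at $v$ and
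\[
B^T(v+u)\le B^T(v)+\ip{\nabla_HB^T(v)}{u}+MT|u|^2,\qquad u\in H,\ |u|<\delta .
\]
\end{itemize}
No measurability of $M$ or $\gamma^T$ is assumed. Accordingly, convergence in probability in \eqref{eq:gradient} below means that every sequence $T_n\to\infty$ has a subsequence along which the convergence is almost sure. For random variables, this is the usual notion.

Since $\Xi_w^*$ preserves $\Prb$, Theorem~\ref{thm:shape} shows that, in probability,
\begin{equation}\label{eq:Z}
Z_T(w):=\frac1T\Amin_{\Xi_w^*\omega}(0,Tw)\longrightarrow\Lambda(w),\qquad w\in H(\delta).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)}, \textup{(B1)}, and either \textup{(B2)} or \textup{(B2$'$)}, and let $\Lambda(v)$ be finite. Then $\Lambda$ is differentiable at $v$, and
\begin{equation}\label{eq:gradient}
\ip{\nabla\Lambda(v)}{u}=\lim_{T\to\infty}\frac1T\ip{\nabla_HB^T(v)}{u},\qquad u\in H,
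\end{equation}
in probability. If \eqref{eq:Z} holds a.s.\ for each $w$, then \eqref{eq:gradient} holds a.s.\ along the same values of $T$.
\end{theorem}

\begin{remark}
The almost sure form of \eqref{eq:Z} is the one used in \cite{BD24}. When $\Xi_w^*$ does not depend on $T$, as in all the applications, it holds along integers by Theorem~\ref{thm:shape}, and along real $T$ under (A5) by Theorem~\ref{thm:uniform}. Condition (A5) also makes $\Lambda(v)$ finite.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:shape}, $\Lambda$ is finite. Put $\xi_T=T^{-1}\nabla_HB^T(v)$. We have $TZ_T(w)\le B^T(w)$ and $B^T(v)\le TZ_T(v)+1$. Hence (B2$'$) gives, for large $T$,
\begin{equation}\label{eq:key}
Z_T(v+u)-Z_T(v)\le\ip{\xi_T}{u}+M|u|^2+T^{-1},\qquad u\in H,\ |u|<\delta .
\end{equation}
Choose a constant $m$ such that $\{M\le m\}$ is not a null set. Fix $u$, add \eqref{eq:key} for $u$ and $-u$, and let $T\to\infty$ along a sequence on which $Z_T(v)$ and $Z_T(v\pm u)$ converge~a.s. We obtain
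\begin{equation}\label{eq:second}
\Lambda(v+u)+\Lambda(v-u)-2\Lambda(v)\le2m|u|^2 .
\end{equation}

Let $p$ be a subgradient of $\Lambda$ at $v$. Since $\Lambda$ is linear on the ray through $v$, we have $\ip pv=\Lambda(v)$. Thus $R=\Lambda-\ip p\cdot$ is nonnegative and $1$-homogeneous. The left side of \eqref{eq:second} equals $R(v+u)+R(v-u)$, so $R(v+u)\le2m|u|^2$. Every $w$ can be written as $sv+u$ with $u\in H$ and $|s-1|+|u|=O(|w-v|)$. Therefore, as $w\to v$,
\[
0\le\Lambda(w)-\ip pw=sR(v+u/s)\le 2m|u|^2/s=O(|w-v|^2).
\]
So $\Lambda$ is differentiable at $v$, and $\nabla\Lambda(v)=p$.

To get the formula, let $(e_i)$ be an orthonormal basis of $H$. Suppose that $T\to\infty$ through values along which \eqref{eq:Z} holds a.s.\ at the countably many points $v$ and $v\pm e_i/k$, with integers $k>1/\delta$. For $u=\pm e_i/k$, \eqref{eq:key} yields
\[
\ip pu\le\Lambda(v+u)-\Lambda(v)\le\liminf_T\ip{\xi_T}{u}+M/k^2 .
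\]
Hence, a.s., $\limsup_T|\ip{\xi_T-p}{e_i}|\le M/k$ for all such $k$, which is \eqref{eq:gradient}. By \eqref{eq:Z}, every sequence $T_n\to\infty$ has a subsequence to which this applies.
\end{proof}

\begin{theorem}\label{thm:front}
Suppose that $\Sigma=\{v\in\Cone^\circ:\Lambda(v)=1\}$ is nonempty and that the conditions of Theorem~\ref{thm:main} hold at each of its points. Then $\Sigma=\partial E_\Lambda\cap\Cone^\circ$ is a $C^1$ hypersurface. Under \eqref{eq:positive}, it is $C^1$-diffeomorphic to the unit sphere.
\end{theorem}

\begin{proof}
The identity follows from continuity and homogeneity of $\Lambda$. By homogeneity, $\Lambda$ is differentiable, hence $C^1$, on the open set $\Cone^\circ\cap\{\Lambda>0\}$. On $\Sigma$ we have $\ip{\nabla\Lambda(v)}{v}=1$, so $\Sigma$ is a regular level set. Under \eqref{eq:positive}, $x\mapsto x/\Lambda(x)$ and $v\mapsto v/|v|$ are mutually inverse $C^1$ maps between the sphere and $\Sigma$.
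\end{proof}

\section{Example I: Random Riemannian metrics}\label{sec:exI}

In both examples, $\Cone=\R^d$ and $H=v^\perp$. As in \cite{BD24}, paths are transformed pointwise by the shear
\begin{equation}\label{eq:shear}
\Xi_{v+u}\,x=x+\frac{\ip vx}{|v|^2}\,u,\qquad u\in H .
\end{equation}
It sends $Tv$ to $T(v+u)$, preserves volume, and has inverse $\Xi_{v-u}$.

Let $g_x=g_{x,\omega}$ be a random continuous field of positive definite quadratic forms, and let $A(\gamma)=\int_0^t g_{\gamma_s}(\dot\gamma_s,\dot\gamma_s)^{1/2}ds$. We assume the following.
\begin{itemize}
\item[(C1)] $g_{x+y,\theta^y\omega}=g_{x,\omega}$ for an ergodic measure preserving action $(\theta^y)$.
\item[(C2)] For each $v\ne0$, there are $\delta>0$, measure preserving maps $\Xi^*_w$, $w\in H(\delta)$, with $\Xi_v^*$ the identity, and a random field $Y$ with two properties. First, $g^w_x=g_{\Xi_wx,\Xi_w^*\omega}$ and its first two derivatives in $w\in H(\delta)$ are bounded in norm by $Y(x)$. Second, the variables $Y_k=\sup_{k+[0,1]^d}Y$, $k\in\Z^d$, form a stationary field with finite dependence range, and $\E Y_0^\beta<\infty$ for some $\beta>3d/2$.
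\item[(C3)] There is $\lambda>0$ such that $g_{x,\omega}(y,y)\ge\lambda|y|^2$ for all $x,y,\omega$.
\end{itemize}
These are the conditions of \cite[Section~3]{BD24}, except that $\beta>4d$ and $g\in C^2$ are required there.

\begin{theorem}\label{thm:riemann}
Under \textup{(C1)--(C3)}, conditions \textup{(A1)--(A5)} and \eqref{eq:positive} hold, and \textup{(B1)}, \textup{(B2$'$)} hold at every $v\ne0$. Thus Theorems \ref{thm:shape}--\ref{thm:front} apply. In \eqref{eq:gradient}, one may use any paths with $A(\gamma^T)\le\Amin(0,Tv)+1$.
\end{theorem}

\section{Example II: Broken lines through Poissonian points}\label{sec:exII}

Let $\omega$ be a Poisson process of unit intensity in $\R^d$, and let $F_\omega(x)=\ind_{x\notin\omega}$. The maps $\theta^x$ and $\Xi_w^*$ translate and shear its points. They preserve $\Prb$, and the translations act ergodically. A broken line that visits vertices $\gamma_0,\dots,\gamma_n$ at times $0,\dots,n$ and is affine in between has action
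\[
A_\omega(\gamma)=\sum_{i=1}^{n}\Big(L(\gamma_i-\gamma_{i-1})+\frac{F_\omega(\gamma_{i-1})+F_\omega(\gamma_i)}2\Big).
\]
All other paths have infinite action. Following \cite[Section~4]{BD24}, we assume:
\begin{itemize}
\item[(D)] $L\in C^2(\R^d)$ is even and convex, $L(0)=0$, $L(y)/|y|\to\infty$ as $|y|\to\infty$, and there is $c\in(0,1]$ such that $L(y)\ge c|y|^2$ for $|y|\le1$.
\end{itemize}

\begin{theorem}\label{thm:broken}
Under \textup{(D)}, conditions \textup{(A1)--(A5)} and \eqref{eq:positive} hold, and \textup{(B1)}, \textup{(B2$'$)} hold at every $v\ne0$. Thus Theorems \ref{thm:shape}--\ref{thm:front} apply. In \eqref{eq:gradient}, one may use any paths with uniformly bounded steps and $A(\gamma^T)\le\Amin(0,Tv)+1$, in particular any minimizers.
\end{theorem}

\section{Proofs of the standard results from Section~\ref{sec:general}}\label{sec:proofs}

Conditions (A1) and (A2) give
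\[
\Amin(x,z)\le\Amin(x,y)+\Amin(y,z),\qquad \Amin_\omega(x,y)=\Amin_{\theta^{-x}\omega}(0,y-x).
\]
In particular, by (A4), $\Amin(x,y)$ is integrable if $y-x\in\Cone$.

\subsection{Proof of Theorem~\ref{thm:shape}}
The case $v=0$ is trivial. For $v\ne0$, Kingman's theorem gives an a.s.\ limit $X$ of $\Amin(0,nv)/n$. With $n=\lfloor T\rfloor$,
\[
\Amin(0,(n+1)v)-S_v\circ\theta^{-Tv}\le\Amin(0,Tv)\le\Amin(0,nv)+S_v\circ\theta^{-nv}.
\]
Both error terms have the law of $S_v$, so $\Amin(0,Tv)/T\to X$ in probability. If an integrable $S'$ majorizes $\sup_r\Amin(rv,v)$, then the first error term can be replaced by $S'\circ\theta^{-nv}$. Both errors are then a.s.\ $o(n)$ by the Borel--Cantelli lemma.

Suppose that $z\in\Cone$ and $mv-z\in\Cone$ for some $m\in\N$. Then
\[
\Amin(0,(n+m)v)\le\Amin(0,z)+\Amin(z,z+nv)+\Amin(z+nv,(n+m)v).
\]
The first and last terms on the right are a.s.\ finite, with laws independent of $n$. So $X\le X\circ\theta^{-z}$ a.s., and equality holds because the two sides have the same law. If $v\in\Cone^\circ$, this applies to all $z\in\Cone$, and these generate the group $\R^d$. If $v\in\partial\Cone$, it applies to all $z=sv$, $s>0$. By ergodicity, $X$ is a constant $\Lambda(v)$.

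Homogeneity is clear from \eqref{eq:shape}. Dividing
\[
\Amin(0,T(x+y))\le\Amin(0,Tx)+\Amin(Tx,T(x+y))
\]
by $T$ and taking limits in probability shows that $\Lambda$ is subadditive, hence convex. Finally, for $v\in\Cone^\circ$, $w\in\Cone$, and small $\eps>0$, we have $\Lambda(v)\le\eps\Lambda(w)+\Lambda(v-\eps w)$. So $\Lambda(w)$ is finite if $\Lambda(v)$ is. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}
We use the usual idea of passing through a nearby good point, as in \cite[Theorem~2.16]{ADH17} and \cite{BD24}. A single cone in (A5) will serve for all directions.

\begin{lemma}\label{lem:good}
Let $u\in\Cone^\circ$ and $\Prb(G)>0$. Almost surely, there are points $x_T$ such that $\theta^{-x_T}\omega\in G$, $x_T/T\to u$, and $\Amin(0,x_T)/T\to\Lambda(u)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $D$ be the event that $\{n:\theta^{-nu}\omega\in G\}$ has positive density. By Birkhoff's theorem, $\Prb(D)>0$. Choose a countable set $N\subset\R^d$ that maximizes the probability of $\bigcup_{z\in N}\theta^zD$. By maximality, this union is a.s.\ invariant, so its probability is~$1$. Thus a.s.\ there is $z\in N$ such that $\{n:\theta^{-z-nu}\omega\in G\}$ has positive density. The first element $n_T\ge T$ of this set satisfies $n_T/T\to1$. Put $x_T=z+n_Tu$.

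It remains to check that $\Amin(0,z+nu)/n\to\Lambda(u)$ a.s.\ for each fixed $z$. Take $m\in\N$ with $mu\pm z\in\Cone$, and apply Theorem~\ref{thm:shape} to the right sides of
\begin{align*}
\Amin(0,z+nu)&\le\Amin(z+mu,z+nu)+\Amin(0,z+mu),\\
\Amin(0,z+nu)&\ge\Amin(z-mu,z+nu)-\Amin(z-mu,0).\qedhere
\end{align*}
\end{proof}

We may assume that $\Cone^\circ\neq\emptyset$. Let $K$ be the open cone generated by an open ball whose closure lies in $\Cone^\circ\setminus\{0\}$, and take $\kappa$ and $G^\pm$ from (A5). Since $\Prb(G^+)>0$, $\Lambda$ is finite on $K$. So it is finite and continuous on $\Cone^\circ$.

Fix $\omega$ for which Lemma~\ref{lem:good} holds for $G^+$, $G^-$, and all $u\in\Q^d\cap\Cone^\circ$. By compactness, it suffices to show that $\Amin(0,Tw_T)/T\to\Lambda(w)$ whenever $T\to\infty$ along a sequence and $w_T\to w\in\Cone^\circ$.

Take $u\in\Q^d\cap\Cone^\circ$ with $w-u\in K$, and the points $x_T$ for $u$ and $G^+$. For large~$T$, the vector $Tw_T-x_T$ lies in $K$ and has norm greater than $1$. Hence $\Amin(0,Tw_T)\le\Amin(0,x_T)+\kappa|Tw_T-x_T|$, and
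\[
\limsup_T\Amin(0,Tw_T)/T\le\Lambda(u)+\kappa|w-u| .
\]
If instead $u-w\in K$, we use the points $x_T$ for $u$ and $G^-$. For large $T$, they satisfy $\Amin(0,x_T)\le\Amin(0,Tw_T)+\kappa|x_T-Tw_T|$, and
\[
\liminf_T\Amin(0,Tw_T)/T\ge\Lambda(u)-\kappa|w-u| .
\]
Since $K$ is open and $0\in\overline K$, we can let $u\to w$ in both bounds. \qed

\subsection{Proof of Theorem~\ref{thm:limit-shape}}
By homogeneity, $(1\pm\eps)E_\Lambda=\{\Lambda\le1\pm\eps\}$. So \eqref{eq:inclusions} holds once the supremum in Theorem~\ref{thm:uniform} is at most $\eps$. Under \eqref{eq:positive}, there is $a>0$ with $\Lambda(x)\ge2a|x|$ for all $x$. Uniform convergence on the unit sphere gives $\Amin(0,x)\ge a|x|$ for large $|x|$. Thus $(1\pm\eps)E_\Lambda$ and, for large $T$, $T^{-1}E_\omega(T)$ lie in the compact set $Q=\{|x|\le1/a\}$, to which the first claim applies. \qed

\subsection{The provisos}\label{sec:provisos}
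The following examples are not used in any proof. They show that the qualifications in Section~\ref{sec:general} are forced. In each, $d=2$ and the action of a path from $x$ to $y$ is a function $a(x,y)$, so all paths are minimizers. We set $a=+\infty$ where it is not specified. Conditions (A1)--(A4) hold in all four. In the last three, (B1) and (B2) hold with $v=e_1$, $\delta=1/2$, the shear \eqref{eq:shear}, and, unless stated otherwise, $\Xi^*_w$ the identity.

\emph{Boundary directions.} Let $\Cone$ be the ray through $e_1$, and $a(x,y)=f(x_2)|y-x|$ for $x_2=y_2$. Here $f$ is a bounded, continuous, nonconstant, stationary ergodic process. The limit \eqref{eq:shape} at $e_1$ is the random variable $f(0)$.

\emph{Finiteness.} Let $\Cone=\{x_1>0\}$ and $a(x,y)=-(y_1-x_1)^2$ for $y_1\ge x_1$. Then $\Lambda\equiv-\infty$.

\emph{Real $T$ without} (A5). Let $h:\R\to[0,\infty)$ vanish off a Poisson process and take i.i.d.\ values of infinite mean on it. Put $l(x)=x_1+x_2$, $\Cone=\{l>0\}$, and $\phi(h,l)=hl/(h+l)$, with $\phi(0,0)=0$. Let
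\[
a(x,y)=h(x_1)-\phi(h(y_1),l(y-x))\qquad\text{for } l(y-x)\ge0 .
\]
Then (A1) holds because $\phi\le h$ and $\phi$ is nondecreasing in $l$, (A4) because $h(0)=0$ a.s.\ and $\phi\le l$, and (B2) because $|\partial_l^2\phi|\le2/l$. Here $\Lambda\equiv0$. But $h(T)/T\to\infty$ along a random sequence, and along it $\Amin(0,Te_1)/T\to-1$ and $\xi_T\to-e_2$.

\emph{Dependence of $\Xi^*_w$ on $T$.} Let $\omega=(U,b)\in(\R/\Z)\times\R$, with $U$ uniform and $b=0$ a.s., and let $\theta^x\omega=(U+x_1,b)$. Put $\Cone=\R^2$,
\[
a(x,y)=|y-x|+b(y_1-x_1),\qquad \Xi^*_{e_1+se_2}\omega=(U,\,b+s\ind_{T\in U+\Z}).
\]
For each $T$, this map is a.s.\ the identity. Even (A5) holds, but $\xi_T=\ind_{T\in U+\Z}\,e_2$ does not converge for any $\omega$.

\section{Proof of Theorem~\ref{thm:riemann}}\label{sec:proofI}

Let $\Theta(\gamma)$ be the Euclidean length of $\gamma$, and let $\Gamma(\gamma)$ be the set of $k\in\Z^d$ such that $\gamma$ meets $k+[0,1)^d$. The next lemma is a form of the greedy lattice animal bound of \cite{CGGK93} and \cite{Mar02}. We include a first moment proof with exponential weights, in the spirit of \cite{GM08}.

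\begin{lemma}\label{lem:greedy}
Let $(X_k)_{k\in\Z^d}$ be a nonnegative stationary field with finite dependence range and $\E X_0^b<\infty$ for some $b>d$. Almost surely, there is $C_\omega<\infty$ such that $\sum_{k\in\Gamma(\gamma)}X_k\le C_\omega(1+\Theta(\gamma))$ for all paths $\gamma$ starting at $0$.
\end{lemma}

\begin{proof}
It suffices to treat each coset of a sparse sublattice separately, replacing $X$ by $0$ off the coset. So we may assume that the $X_k$ are independent, with $\Prb\{X_k>2^j\}\le C2^{-jb}$. Fix $\alpha\in(1,b/d)$, put $a_j=2^{-\alpha j}$, and define
\[
W_j=\sum_{m\ge1}\ \sum_{k_1,\dots,k_m}\exp\Big(m-a_j\sum_{i=1}^m|k_i-k_{i-1}|\Big),\qquad k_0=0 .
\]
The inner sum runs over sequences of distinct sites with $X_{k_i}>2^j$. Since $\sum_ke^{-a_j|k|}\le Ca_j^{-d}$, we have $\E W_j\le\sum_{m\ge1}(C2^{-j(b-\alpha d)})^m$, which is summable over large $j$. So a.s.\ there is $J$ such that $W_j<1$ and $a_j\sqrt d\le1/2$ for all $j\ge J$.

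Given $\gamma$ and $j\ge J$, let $m_j$ be the number of $k\in\Gamma(\gamma)$ with $X_k>2^j$. Choose one visit of $\gamma$ to each of these cubes and list the sites in the order of these visits. Then $W_j<1$ gives $m_j\le a_j(\Theta(\gamma)+m_j\sqrt d)$, so $m_j\le2a_j\Theta(\gamma)$. Also $|\Gamma(\gamma)|\le2^d(1+\Theta(\gamma))$, since a piece of length less than $1$ meets at most $2^d$ cubes. As $\alpha>1$, the lemma follows from
\[
\sum_{k\in\Gamma(\gamma)}X_k\le2^J|\Gamma(\gamma)|+\sum_{j\ge J}2^jm_j .\qedhere
\]
\end{proof}

Conditions (A1), (A2), and (B1) are immediate. The distance $\Amin(x,y)$ is continuous in $(x,y)$ and is an infimum of continuous functions of $g$, which gives (A3). Lemma~\ref{lem:greedy} applies to $X_k=(1+Y_k)^{3/2}$. Since $\|g_x\|\le Y(x)$, the straight segment $[0,x]$ gives
\begin{equation}\label{eq:segment}
0\le\Amin(0,rx)\le\sqrt d\sum_{k\in\Gamma([0,x])}X_k\le\sqrt d\,C_\omega(1+|x|),\qquad r\in[0,1].
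\end{equation}
This proves (A4) and, as $\Amin$ is symmetric, (A5). By (C3), $A\ge\sqrt\lambda\,\Theta$, which proves~\eqref{eq:positive}.

To check (B2$'$), take any $\gamma\in\SP_{0,Tv}$ with $A(\gamma)\le\Amin(0,Tv)+1$. Then
\[
B^T(w)=\int\sqrt{q_s(w)}\,ds,\qquad q_s(w)=g^w_{\gamma_s}(\Xi_w\dot\gamma_s,\Xi_w\dot\gamma_s),
\]
where we integrate over the times with $\dot\gamma_s\ne0$. On $H(\delta)$, we have $q_s\ge C^{-1}|\dot\gamma_s|^2$ by (C3), and the first two derivatives of $q_s$ are bounded by $CY(\gamma_s)|\dot\gamma_s|^2$ by (C2). In particular, we may differentiate under the integral. The inequality $\sqrt y\le\sqrt x+(y-x)/(2\sqrt x)$ and Taylor's formula for $q_s$ give
\[
B^T(v+u)\le B^T(v)+\ip{\nabla_HB^T(v)}{u}+C|u|^2\int Y(\gamma_s)\sqrt{q_s(v)}\,ds .
\]
The part of $\gamma$ between its first and last visits to $k+[0,1]^d$ has action at most $1+\sqrt{dY_k}$. Otherwise, replacing it by a segment would save more than $1$. So the last integral is at most
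\[
\sum_{k\in\Gamma(\gamma)}Y_k\big(1+\sqrt{dY_k}\big)\le(1+\sqrt d)\,C_\omega\big(1+\lambda^{-1/2}A(\gamma)\big),
\]
which is $O(T)$ by \eqref{eq:segment}. \qed

\section{Proof of Theorem~\ref{thm:broken}}\label{sec:proofII}

Conditions (A1), (A2), and (B1), with $\delta=1$, are immediate. Since $L$ is continuous, the infimum defining $\Amin$ may be taken over broken lines with interior vertices in $\omega\cup\Q^d$. Enumerating the points of $\omega$ measurably gives (A3).

Let $L^*=\max_{|y|\le1}L(y)$. Covering a displacement $y$ in $\lfloor|y|\rfloor+1$ equal steps costs at most $(L^*+1)(|y|+1)$. This proves (A4) and (A5). By superlinearity, there is $r\ge1$ such that this cost is less than $L(y)$ for $|y|>r$. So subdividing steps longer than $r$ strictly lowers the action. Consequently, minimizers have no such steps, and there always is a path $\gamma^T$ with steps $|y_i|\le r$ and $A(\gamma^T)\le\Amin(0,Tv)+1$.

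Take such a path, with any fixed $r\ge1$. Shearing the path and the points together leaves the penalties $F$ unchanged, so
\[
B^T(v+u)=\sum_iL\Big(y_i+\frac{\ip v{y_i}}{|v|^2}u\Big)+\text{const}.
\]
Put $\ell(y)=\min(|y|,|y|^2)$. By (D) and convexity, $L\ge c\ell$, so $|y_i|^2\le rL(y_i)/c$. On $H(1)$, therefore,
\[
\|\nabla_H^2B^T\|\le C\sum_i|y_i|^2\le Crc^{-1}A(\gamma^T)=O(T).
\]
Taylor's formula now gives (B2$'$).

It remains to prove \eqref{eq:positive}. Consider a broken line $\gamma$ from $0$ to $x\ne0$. Erasing loops does not increase its action, so we may assume that its vertices are distinct. Let $x_1,\dots,x_m$ be its interior Poissonian vertices, in order, and put $x_0=0$, $x_{m+1}=x$. If the piece from $x_{i-1}$ to $x_i$ has $n$ steps and displacement $y$, then its action is at least
\[
nL(y/n)+n-1\ge c\min(|y|,|y|^2/n)+n-1\ge c\ell(y).
\]
For $n\ge2$, the last step uses $|y|^2/n+n/2\ge|y|$. Thus $V=\sum_{i=1}^{m+1}\ell(x_i-x_{i-1})$ is at most $A(\gamma)/c$.

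Choose $a>0$ with $\rho=\int e^{1-a\ell(y)}dy<1$, and define
\[
W=\sum_{n\ge0}\ \sum_{\substack{z_1,\dots,z_n\in\omega\\ \text{distinct}}}\exp\Big(n-a\sum_{i=1}^n\ell(z_i-z_{i-1})\Big),\qquad z_0=0 .
\]
The expected sum of a nonnegative function over $n$-tuples of distinct Poissonian points is its Lebesgue integral \cite[Chapter~4]{LP17}. So $\E W=\sum_n\rho^n<\infty$. Looking at the term of $W$ given by $x_1,\dots,x_m$, we get $m\le aV+\log W$. Since $|y|\le\ell(y)+1$,
\[
|x|\le V+m+1\le(1+a)A(\gamma)/c+\log W+1 .
\]
Hence $\Lambda(v)\ge c|v|/(1+a)$ for all $v$. \qed

\end{document}
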